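\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}

\begin{document}

\title{On Coleman's conjecture for stable curves}
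\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable curves with complex multiplication (CM). We prove that, if the number of components and their geometric genera are bounded, then there are no such curves of large genus. In particular, an irreducible rational nodal curve with CM has genus at most $3$. We then show that Coleman's finiteness conjecture for smooth curves implies its analogue on every boundary stratum without separating nodes whose factors are points or have large dimension. Finally we determine the totally degenerate CM curves with simple $3$-connected dual graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Coleman's conjecture \cite{Col}, in its present form, predicts that for large $g$ only finitely many smooth complex curves of genus $g$ have a Jacobian with complex multiplication. By the Andr\'e--Oort theorem \cite{Tsi}, this amounts to saying that no special subvariety of positive dimension lies generically in the Torelli locus. We refer to the survey \cite{MO}, and to the recent preprint \cite{CO}, where Shimura curves are excluded for $g\geq 1000$.

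The Torelli map extends to stable curves, and the boundary strata of its target are mixed Shimura varieties, which have special points of their own. The same question can therefore be asked on each boundary stratum of $\ov{\M}_g$. Andreatta \cite{And} considered it for irreducible curves and obtained finiteness results for strongly degenerate ones, in particular for rational nodal curves of genus at least $4$. Bainbridge and M\"oller \cite{BM} studied a related question on totally degenerate curves of genus $4$, in order to exclude Hilbert modular varieties from the Torelli locus.

The aim of this paper is to treat arbitrary geometric genera and arbitrary dual graphs. We know of no earlier results in this generality.

\subsection{The results}

A stable curve is called a \emph{CM curve} if the Jacobians of its components have complex multiplication and the extension data of its limit Hodge structure are torsion (see Definition \ref{CM}).

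Our first result bounds the number of nodes on a component. For every $h$ there is a constant $N(h)$ such that, if all the components of a CM curve have geometric genus at most $h$, then each of them carries at most $N(h)$ branches of non-separating nodes (see Theorem \ref{valence}). Thus, for irreducible curves of any fixed geometric genus and large arithmetic genus, the analogue of Coleman's conjecture holds in a strong form: there are no CM curves at all. The same is true for curves with a bounded number of components (see Corollary \ref{empty}).

We then allow arbitrary genera. We prove that there is an absolute constant $N$ with the following property. Fix a dual graph without separating edges, and fix the normalizations of the components of genus at least $4$. Then, among the CM curves with these data, every pointed component of genus at least $4$, or with at least $N$ marked points, takes only finitely many values (see Theorem \ref{main}). It follows that Coleman's conjecture for smooth curves implies finiteness on all the strata without separating nodes whose factors are points or have large dimension (see Corollary \ref{reduction}). Factors of small dimension can produce infinitely many CM curves in every genus (see Example \ref{failure}).

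For totally degenerate curves the results are explicit. An irreducible one can be CM only if $g\leq 3$, so that the finite set considered by Andreatta is empty (see Theorem \ref{rational}). If the dual graph is simple and $3$-connected, we list all the CM curves (see Theorem \ref{three}).

We do not prove Coleman's conjecture for smooth curves. It is a hypothesis of Corollary \ref{reduction}, and all the other results are unconditional. The constants $N$ and $N(h)$, for $h\geq 1$, are not made explicit.

\subsection{Outline of the paper}

In section 2, we define CM stable curves and state the results that we use.

In section 3, we bound the valences of their dual graphs. The main point is that cycles without common edges are orthogonal for the archimedean height pairing.

In section 4, we prove the finiteness theorem.

In section 5, we treat totally degenerate curves.

In section 6, we list some open questions.

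\section{Preliminaries}

\subsection{Graphs}

Let $X$ be a complex stable curve with weighted dual graph $(\Gamma,w)$. A vertex $v$ corresponds to a smooth curve $C_v$ of genus $w(v)$, and a half-edge $k$ at $v$ to a point $p_k\in C_v$. The curves with this dual graph are parametrized by
$$\M(\Gamma,w):=\prod_{v}\M_{w(v),\val(v)}.$$
We denote by $\val^0(v)$ the number of half-edges at $v$ that belong to non-separating edges.

A cycle $\gamma\in H_1(\Gamma,\Z)$ defines divisors $D_v(\gamma)=\sum_k\gamma(k)p_k$ of degree zero on the curves $C_v$, where $\gamma(k)$ is the flow of $\gamma$ into $v$ along $k$. A \emph{circuit} is a simple closed path, possibly a loop.

\begin{defi}
A \emph{flower} at $v$ is a set of circuits through $v$, any two of which meet only at $v$. A \emph{bundle} from $v$ to a vertex $u\neq v$ is a set of paths from $v$ to $u$, any two of which meet only at $v$ and $u$. The \emph{size} of a flower or of a bundle is its number of elements.
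\end{defi}

We denote by $\Gamma_v$ the graph obtained from $\Gamma$ by replacing $v$ with one \emph{marked leaf} for each half-edge at $v$. A half-edge is non-separating if and only if its component in $\Gamma_v$ contains another marked leaf.

\begin{lemma}\label{graph}
Suppose that the flowers at $v$ have size at most $a$ and that the bundles from $v$ have size at most $b$, where $b\geq 2$. Then $\val^0(v)\leq ab$.
\end{lemma}
\begin{proof}
Disjoint paths between marked leaves of $\Gamma_v$ give a flower at $v$. So it is enough to find, in a component with $\ell\geq 2$ marked leaves, at least $\ell/b$ such paths. This is clear for a component coming from a loop at $v$. Otherwise, take a minimal tree containing the marked leaves and root it at an inner vertex. All its vertices have valence at most $b$, by the hypothesis on bundles.

Choose a lowest vertex having at least two marked leaves below it, join two of these leaves, and delete the vertex and everything below it. Repeat this as long as possible, say $m\geq 1$ times. Each step deletes at most $b-1$ marked leaves, except for a step at the root, which deletes at most $b$ and leaves nothing. At most one marked leaf survives. Hence $\ell\leq m(b-1)+1\leq mb$.
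\end{proof}

\subsection{The height pairing}

Let $C$ be a smooth projective curve and let $G$ be its Green function for a real analytic volume form, normalized to have the singularity $\log|z-z'|$. Put $\rho:=\exp(2G)$. The function $\rho$ is symmetric and continuous on $C\times C$, is real analytic in each variable, and vanishes exactly on the diagonal.

The \emph{height pairing} of two divisors of degree zero with disjoint supports is
$$\Big\langle \sum m_ip_i,\sum n_jq_j\Big\rangle:=\sum m_in_jG(p_i,q_j).$$
It does not depend on the volume form, and $\langle \dv f,D\rangle=\log|f(D)|$. A \emph{dipole} is a pair $(p,q)$ of distinct points. Two dipoles with disjoint supports are \emph{orthogonal} if $\langle p-q,p'-q'\rangle=0$, that is, if
\begin{equation}\label{orth}
\rho(p,p')\rho(q,q')-\rho(p,q')\rho(q,p')=0.
\end{equation}
On $\mathbb{P}^1$, the pairing is the logarithm of the absolute value of the cross-ratio
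$$[p,q;p',q']=\frac{(p-p')(q-q')}{(p-q')(q-p')}.$$

The word \emph{definable} will refer to the o-minimal structure $\R_{\rm an,exp}$. This structure has analytic cell decomposition \cite{DM}. In particular, the members of a definable family can be partitioned, definably in the parameter, into a bounded number of connected real analytic submanifolds.

\begin{fact}\label{definable}
In an algebraic family of smooth projective curves with four distinct marked points, $\langle p-q,p'-q'\rangle$ is a definable function.
\end{fact}

Indeed, up to a constant factor, it is the height of the mixed Hodge structure $H^1(C\setminus\{p,q\},\{p',q'\})$ (see \cite{Hai}). The height is a semialgebraic, monodromy invariant function on the period domain, and period maps of admissible variations of mixed Hodge structure are definable \cite{BBKT}.

\subsection{CM stable curves}

\begin{defi}\label{CM}
A stable curve $X$ is a \emph{CM curve} if the following conditions hold.
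\begin{enumerate}[(i)]
\item Every non-zero Jacobian $\Jac(C_v)$ is of CM type.
\item For every $\gamma$ and $v$, the class of $D_v(\gamma)$ is torsion in $\Jac(C_v)$.
\item If $\gamma$ and $\delta$ have no common edge and $\dv f_v=mD_v(\gamma)$ for all $v$, with $m\geq 1$, then $\prod_v f_v(D_v(\delta))$ is a root of unity.
\end{enumerate}
\end{defi}

These conditions are invariant under $\Aut(\C)$. For smooth curves they give the usual notion.

\begin{remark}
The compactified Torelli map sends $\M(\Gamma,w)$ to the toroidal stratum of the cone spanned by the squares of the edges, viewed as quadratic forms on $H_1(\Gamma,\R)$ (see \cite[Sec.~6.3]{BMV}). The image of $X$ is a special point when, for some choice of smoothing parameters, the limit mixed Hodge structure splits over $\Q$ and has CM graded pieces. This implies Definition \ref{CM}: conditions (ii) and (iii) say that certain extension classes, independent of the smoothing parameters, are torsion. So our finiteness and non-existence results apply to special points. For totally degenerate curves, the numbers in (iii) are the cross-ratio periods used in \cite{BM}. The proofs below use only Definition \ref{CM}.
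\end{remark}

\begin{lemma}\label{basic}
Let $X$ be a CM curve.
\begin{enumerate}[(i)]
\item The circuits of a flower at $v$ give pairwise orthogonal dipoles on $C_v$.
\item Let $p_i\in C_v$ and $q_i\in C_u$ be the ends of the paths of a bundle from $v$ to $u$. Then the classes $p_i-p_j$ are torsion and, for distinct $i,j,k,l$,
\begin{equation}\label{bundle}
\langle p_i-p_j,p_k-p_l\rangle+\langle q_i-q_j,q_k-q_l\rangle=0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Taking absolute values in Definition \ref{CM}(iii), we get
$\sum_v\langle D_v(\gamma),D_v(\delta)\rangle=0$. Only the vertices lying on both cycles contribute. Apply this to two circuits of the flower, or to the circuits formed by the paths $i,j$ and $k,l$. The torsion statement is Definition \ref{CM}(ii).
\end{proof}

\subsection{Torsion points}

We will use the following results.

\begin{fact}\label{torsion}
\noindent
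\begin{enumerate}[(i)]
\item {\rm (\cite{Ray}, \cite{Lau})} In a complex abelian variety or algebraic torus, the Zariski closure of a set of torsion points is a finite union of translates of connected algebraic subgroups by torsion points.
\item {\rm (\cite{Kuh})} For $h\geq 2$ there is $c(h)\geq 2$ such that, for every smooth curve $C$ of genus $h$ and every $p\in C$, the class $q-p$ is torsion for at most $c(h)$ points $q$.
\item {\rm (\cite{SUZ})} Let $S$ be an infinite Galois invariant set of torsion points of an abelian variety over a number field. Then the Euclidean closure of $S$ contains $x+B$, for some $x\in S$ and some non-zero abelian subvariety $B$.
\item {\rm (\cite[Chap.~5]{Shi})} An elliptic curve whose endomorphism ring is an imaginary quadratic order $\OO$ is conjugate to $\C/\OO$ under $\Aut(\C)$. If $p_1,\ldots,p_n\in \C/\OO$ are killed by $M$ and $\alpha\in(\OO/M\OO)^\times$, then the pointed curves $(\C/\OO,(p_i))$ and $(\C/\OO,(\alpha p_i))$ are conjugate.
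\end{enumerate}
\end{fact}

Part (iii) is obtained by applying the equidistribution theorem of \cite{SUZ} to a positive-dimensional component of the Zariski closure of $S$, which is a torsion coset by (i).

\section{The valences of a CM curve}

\subsection{Orthogonal configurations}

The following lemma is a variant of the familiar induction on dimension by hypersurface sections.

\begin{lemma}\label{clique}
Let $(M_s)$ be a definable family of real analytic submanifolds of $\R^m$, and let $R_s\subset M_s\times M_s$ be a definable family of relations. Suppose that for every $s$ and $x\in M_s$ there is a real analytic function $\Lambda_x$ on $M_s$ which vanishes on $R_s(x):=\{y:(x,y)\in R_s\}$ and satisfies $\Lambda_x(x)\neq 0$. Then the sets of pairwise related points of $M_s$ have cardinality bounded independently of $s$.
\end{lemma}
\begin{proof}
We prove, by induction on $d$, that such a bound holds inside any definable family of subsets $A_t\subset M_{s(t)}$ of dimension at most $d$. The induction starts with empty sets. By analytic cell decomposition, we can assume that each $A_t$ is a connected analytic submanifold.

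For $x\in A_t$, the function $\Lambda_x$ is not identically zero on $A_t$. Hence $A_t\cap R_{s(t)}(x)$ has empty interior in $A_t$, and so has dimension less than $d$. These sets form a definable family with parameters $(t,x)$. A set of pairwise related points of $A_t$ containing $x$ lies in $\{x\}\cup(A_t\cap R_{s(t)}(x))$, and the induction hypothesis applies.
\end{proof}

\begin{prop}\label{ab}
For every $h$ there are integers $a(h)\geq 1$ and $b(h)\geq 3$ with the following properties, for all smooth curves $C$ and $C'$ of genus at most $h$.
\begin{enumerate}[(i)]
\item A set of pairwise orthogonal dipoles on $C$ has at most $a(h)$ elements.
\item If distinct points $p_1,\ldots,p_n\in C$ and distinct points $q_1,\ldots,q_n\in C'$ satisfy \eqref{bundle}, then $n\leq b(h)$.
\end{enumerate}
\end{prop}
\begin{proof}
All the curves of genus at most $h$ occur in finitely many projective algebraic families. By Fact \ref{definable}, the relations considered below are definable in these families.

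For part (i), apply Lemma \ref{clique} to the manifold of dipoles and to the relation of orthogonality. For $x=(p,q)$, take as $\Lambda_x(p',q')$ the left hand side of \eqref{orth}. Then $\Lambda_x(x)=-\rho(p,q)^2\neq 0$.

For part (ii), put $x_i=(p_i,q_i)$ and regard $x_1,x_2$ as parameters. Let
$$M=(C\setminus\{p_1,p_2\})\times(C'\setminus\{q_1,q_2\}).$$
Call $x=(p,q)$ and $y=(p',q')$ related if $p\neq p'$, $q\neq q'$ and
$$\langle p-p_1,p'-p_2\rangle+\langle q-q_1,q'-q_2\rangle=0.$$
Then $x_3,\ldots,x_n$ are pairwise related. With $\sigma(x,y):=\rho(p,p')\rho(q,q')$, we take
$$\Lambda_x(y)=\sigma(x,y)\sigma(x_1,x_2)-\sigma(x,x_2)\sigma(x_1,y).$$
Since $\Lambda_x(x)=-\sigma(x,x_2)\sigma(x_1,x)\neq 0$, Lemma \ref{clique} applies again.
\end{proof}

\subsection{The bound}

\begin{thm}\label{valence}
Let $X$ be a CM curve and let $v$ be a vertex of its dual graph.
\begin{enumerate}[(i)]
\item If all the weights are at most $h$, then $\val^0(v)\leq N(h):=a(h)b(h)$.
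\item If $w(v)=h\geq 2$, then $\val^0(v)\leq a(h)c(h)$, whatever the other weights are.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{basic} and Proposition \ref{ab}, the flowers at $v$ have size at most $a(h)$. In case (i), the same results bound the bundles from $v$ by $b(h)$. In case (ii), the ends of a bundle on $C_v$ have torsion differences, so there are at most $c(h)$ of them by Fact \ref{torsion}(ii). We conclude by Lemma \ref{graph}.
\end{proof}

\begin{cor}\label{empty}
A CM curve with at most $r$ components, all of geometric genus at most $h$, has genus at most $rh+rN(h)/2$. An irreducible CM curve of geometric genus $h$ has at most $a(h)$ nodes.
\end{cor}
\begin{proof}
The genus equals $\sum_v w(v)+b_1(\Gamma)$, and $b_1(\Gamma)$ is at most the number of non-separating edges. In the irreducible case, the edges form a flower.
\end{proof}

\section{Finiteness on the boundary strata}

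Theorem \ref{valence} says nothing about a rational or elliptic component joined by a large bundle to a component of large genus. In this section we show that such components take finitely many values.

\subsection{Components of genus at least four}

The next statement is a standard consequence of Raynaud's theorem. We give the proof because the bound on the genus matters.

\begin{lemma}\label{difference}
On a smooth curve $C$ of genus $h\geq 4$, there are only finitely many dipoles $(p,q)$ such that $p-q$ is torsion.
\end{lemma}
\begin{proof}
We first show that the difference map sends no irreducible curve $B\subset C\times C$, other than the diagonal, into a translate of an abelian subvariety of dimension at most one. Otherwise there is a space $W$ of regular forms on $C$, of dimension at least $h-1$, such that $p^*\omega=q^*\omega$ on $B$ for $\omega\in W$. In particular both projections $p$ and $q$ are non-constant.

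Consider the proper subfield $K=\{f:p^*f=q^*f\}$ of $\C(C)$. It contains a non-constant ratio $f$ of two forms of $W$, and then it contains $\omega/df$ for every $\omega\in W$. So $W$ descends to the smooth curve with function field $K$, which therefore has genus at least $h-1$. The Riemann--Hurwitz formula gives $2h-2\geq 2(2h-4)$, a contradiction.

It follows that the difference map has finite fibers off the diagonal, and that $C-C$ contains no translate of an elliptic curve. The surface $C-C$ is not a translate of an abelian surface either, since it contains $0$ and generates $\Jac(C)$. We conclude by Fact \ref{torsion}(i).
\end{proof}

\subsection{The ends of a bundle}

By the \emph{pairings} of a pointed curve $(C,p_1,\ldots,p_n)$ we mean the numbers $\langle p_i-p_j,p_k-p_l\rangle$, for distinct $i,j,k,l$. Write $e(z)=\exp(2\pi iz)$. On $\C/(\Z+\Z\tau)$, we denote by $y(z)\in\R/\Z$ the coordinate $y$ of the point $z=x+y\tau$.

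\begin{lemma}\label{circle}
Fix $n\geq 5$ and $B>0$. If $\operatorname{Im}\tau$ is large enough and the pairings of distinct points $p_1,\ldots,p_n\in\C/(\Z+\Z\tau)$ lie in $[-B,B]$, then
$$\Big|\sum_i e(y(p_i))\Big|\geq n-5.$$
\end{lemma}
\begin{proof}
Put $T=\operatorname{Im}\tau\geq 1$, and let $r$ be the function on $\R/\Z$ given by $r(y)=y-y^2$ for $0\leq y\leq 1$. The product formula for the N\'eron function \cite[Thm.~VI.3.4]{Sil} gives
$$G(p,q)=\pi T\big(r(y(p-q))-1/6\big)+\varepsilon(p-q).$$
Here $\varepsilon$ is bounded above by an absolute constant, and is bounded, uniformly in $\tau$, as long as $y(p-q)$ stays away from $0$.

Consider a sequence of configurations as in the statement, with $T\to\infty$ and $y(p_i)\to y_i$. If $y_i=y_k\neq y_j=y_l$, then
$$\limsup \frac{\langle p_i-p_j,p_k-p_l\rangle}{\pi T}\leq -2r(y_i-y_j)<0.$$
If $y_i<y_j<y_k<y_l<y_i+1$, then the same quotient tends to $2(y_j-y_i)(y_l-y_k)>0$. Both cases are impossible. So the $y_i$ take at most three values, of which at most one is repeated. Hence $n-2$ of them coincide and $|\sum e(y_i)|\geq n-4$. The lemma follows by compactness of $(\R/\Z)^n$.
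\end{proof}

\begin{prop}\label{ends}
Let $n\geq 22$, and let $S$ be an $\Aut(\C)$-invariant set of isomorphism classes of $n$-pointed curves. Assume that each curve is rational, or is a CM elliptic curve on which all the $p_i-p_j$ are torsion. If the pairings take finitely many values on $S$, then $S$ is finite.
\end{prop}
\begin{proof}
On a rational curve, normalize the first three points to be $0,1,\infty$. For each further point $z$, the pairings determine $|z|$ and $|1-z|$, which leaves at most two possibilities. So we can assume that the curves are elliptic.

Let us first bound the discriminant of $\OO=\End(E)$. By Fact \ref{torsion}(iv), we can assume that $E=\C/\OO$ and $p_1=0$. Write $\OO=\Z+\Z\tau$, so that $\operatorname{Im}\tau=\frac12|\operatorname{disc}\OO|^{1/2}$, and let $M$ kill all the $p_i$. For $P\in E[M]$, let $A(P)$ be the average of $e(y(\alpha P))$ over $\alpha\in(\OO/M\OO)^\times$. If the discriminant is large, Lemma \ref{circle} applies to all the conjugates $(\alpha p_i)$. Squaring and averaging, we get
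\begin{equation}\label{average}
(n-5)^2\leq\sum_{i,j}A(p_i-p_j).
\end{equation}

The number $A(P)$ is the average of the additive character $\chi(\alpha)=e(y(\alpha P))$ over the units of the ring $R=\OO/\operatorname{Ann}(P)$. This character is non-trivial on every non-zero ideal, because $y(z)=y(\tau z)=0$ implies $z=0$. Decompose $R$ into local rings, and in each of them subtract the sum over the maximal ideal from the sum over the ring. We find that $A(P)$ is a product with a factor $-1/(q-1)$ for each local factor that is a field with $q$ elements, and a factor $0$ for each other local factor.

Therefore $A(P)\leq 1/2$ unless $R$ is a product of copies of $\mathbb{F}_2$, in which case $2P=0$. For each $i$, there are at most four indices $j$ with $2(p_i-p_j)=0$. So \eqref{average} gives $(n-5)^2\leq n^2/2+2n$, which is false for $n\geq 22$.

Thus only finitely many curves $E$ occur. Fix one of them, defined over a number field, and suppose that it carries infinitely many configurations of $S$ with $p_1=0$. By Fact \ref{torsion}(iii), their closure contains a family
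$$p_i(t)=p_i+\alpha_it,\qquad t\in E,$$
where the $p_i$ are distinct and the $\alpha_i\in\End(E)\subset\C$ are not all equal. The points $p_i(t)$ are distinct for all but finitely many $t$. By continuity, their pairings are constant.

Away from the diagonal, the Green function of $E$ has constant non-zero Laplacian. Taking the Laplacian in $t$, we get that $\alpha_i-\alpha_j$ is perpendicular to $\alpha_k-\alpha_l$ in $\C=\R^2$, for all distinct $i,j,k,l$. Renumber so that $\alpha_1\neq\alpha_2$. Then $\alpha_3,\ldots,\alpha_n$ lie on a line, so they do not contain two disjoint unequal pairs. Hence all of them but at most one are equal.

After a translation, we can assume that $\alpha_j=\alpha_k=\alpha_l=0\neq\alpha_i$ for some distinct indices. But then $\langle p_i(t)-p_j,p_k-p_l\rangle$ tends to $-\infty$ as $p_i(t)$ tends to $p_k$, a contradiction.
\end{proof}

\subsection{Circuits meeting a bundle at one vertex}

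Let $Z$ be a finite subset of a smooth curve. A dipole $(p,q)$ disjoint from $Z$ is \emph{admissible} for $Z$ if there is a function $f$ with $\dv f=m(p-q)$, $m\geq 1$, such that $f(z)/f(z')$ is a root of unity for all $z,z'\in Z$. In this case the potential
$$u_{p,q}(z):=G(z,p)-G(z,q)$$
is constant on $Z$.

\begin{lemma}\label{level}
There is an absolute constant $n_1$ with the following property. If $Z$ is a set of at least $n_1$ points of an elliptic curve $E$, then the differences $p-q$ of the dipoles with $u_{p,q}$ constant on $Z$ are not dense in $E$.
\end{lemma}
\begin{proof}
The level sets of all the potentials on all elliptic curves form a definable family of one-dimensional sets. Choose $m\geq 2$ such that each of them is a union of at most $m$ analytic cells, and such that the intersection of one of these cells with another level set is either infinite or has at most $m$ points. Put $n_1=m^2+1$.

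Suppose that the differences are dense. The constancy of $u_{p,q}$ on $Z$ is expressed by the closed conditions \eqref{orth}, which for $p\neq q$ force $p,q\notin Z$. By compactness, every non-zero point of $E$ is then the difference of such a dipole.

In particular, some such dipole has torsion difference. So $Z$ lies on a level set $|f|=1$ of a potential, with $f$ a non-constant rational function. One cell $A$ of this set contains more than $m$ points of $Z$. It is a connected analytic arc. Every potential $u=u_{p,q}$ that is constant on $Z$ is constant on an infinite definable subset of $A$, hence on a subarc. By analyticity of \eqref{orth}, it is constant on $A$.

Near a general point of $A$, the reflection in $A$ is the antiholomorphic involution $s(z)=f^{-1}(1/\ov{f(z)})$. Its graph lies on an irreducible component of the algebraic curve $f(z)\ov{f(z')}=1$ in $E\times\ov{E}$. Let $B$ be the normalization of this component, with its two non-constant projections $\pi_1$ and $\pi_2$. By the reflection principle, the harmonic function $u\circ\pi_1+u\circ\pi_2$ is constant on an open subset of $B$, hence wherever it is defined. Comparing singularities, we get
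$$\pi_1^{-1}(p)\subset\pi_2^{-1}(q).$$

The map $(\pi_1,\pi_2)$ is generically injective. So, if $\deg\pi_1\geq 2$, this inclusion holds for only finitely many dipoles. If $\deg\pi_1=1$, then $s$ extends to an antiholomorphic involution of $E$ and $q=s(p)$. The map $p\mapsto p-s(p)$ is real affine of rank one. In both cases the differences do not fill $E\setminus\{0\}$, a contradiction.
\end{proof}

\begin{prop}\label{admissible}
Let $C$ be a curve of genus at most one and let $Z\subset C$ be a finite set of at least $\max(n_1,7)$ points, all defined over a number field. Then only finitely many dipoles are admissible for $Z$.
\end{prop}
\begin{proof}
Assume first that $C$ is rational, and fix $z_1,\ldots,z_5\in Z$. An admissible dipole is the divisor of a M\"obius function $f$ with $f(z_1)=1$. It is determined by the torsion point $(f(z_i))$ of $(\C^*)^5$, whose coordinates have the same cross-ratios as the $z_i$.

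If there are infinitely many such points, Fact \ref{torsion}(i) gives a family $(c_it^{a_i})$, with the integers $a_i$ not all equal, whose general member consists of five distinct points with these cross-ratios. Renumber so that $a_1\leq\cdots\leq a_5$. If $a_2<a_4$, the cross-ratio of the first two points with the last two tends to $1$ as $t\to0$. This is impossible, since it is a constant different from $1$. So $a_2=a_3=a_4$. After dividing by $t^{a_3}$, three of the points are constant, and hence all five are. This is a contradiction.

Assume now that $C$ is elliptic. The differences $d=p-q$ of the admissible dipoles form a Galois invariant set of torsion points. This set is not dense by Lemma \ref{level}, so it is finite by Fact \ref{torsion}(iii).

Fix $d$ and a function $F$ with divisor $m([0]-[-d])$, $m\geq 1$. As a function of $p$, $F(z-p)$ has its only zero at $z$ and its only pole at $z+d$. Since $|Z|\geq 7$, we can choose $z_1,z_2,z_3\in Z$ such that the sets $\{z_i,z_i+d\}$ are disjoint. Then the functions
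$$F(z_2-p)/F(z_1-p)\quad\text{and}\quad F(z_3-p)/F(z_1-p)$$
are multiplicatively independent modulo constants. By Fact \ref{torsion}(i), they are simultaneously roots of unity for only finitely many $p$.
\end{proof}

\subsection{The finiteness theorem}

We can now prove the main result of this section.

\begin{thm}\label{main}
There is an absolute constant $N$ with the following property. Let $(\Gamma,w)$ be a stable graph without separating edges. Let $\mathcal X\subset\M(\Gamma,w)$ be a set of CM curves on which the unpointed curves $C_u$, for $w(u)\geq 4$, take finitely many values. If $w(v)\geq 4$ or $\val(v)\geq N$, then the image of $\mathcal X$ in $\M_{w(v),\val(v)}$ is finite.
\end{thm}
\begin{proof}
Let $n$ be an integer larger than $22$, $n_1$, $b(3)$, $c(2)$ and $c(3)$, and put $N=a(3)n+1$. We can assume that $\mathcal X$ is not empty. Smooth CM curves are defined over $\ov{\Q}$, so we can add all the conjugates and assume that $\mathcal X$ is $\Aut(\C)$-invariant.

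Every half-edge lies on a circuit. So every marked point belongs to a dipole with torsion difference, and the case $w(v)\geq 4$ follows from Lemma \ref{difference}.

Suppose now that $w(v)\leq 3$ and $\val(v)\geq N$. The flowers at $v$ have size at most $a(3)$. By Lemma \ref{graph}, there is a bundle of size $n$ from $v$ to some vertex $u$. Since $n>c(2),c(3)$, we have $w(v)\leq 1$. Since $n>b(3)$, we have $w(u)\geq 4$. So the pointed curve $C_u$ takes finitely many values on $\mathcal X$.

Consider any bundle of size at least $n$ from $v$ to $u$. By \eqref{bundle}, the pairings of its ends on $C_v$ take finitely many values. By Proposition \ref{ends}, the curve $C_v$ pointed by these ends takes finitely many values. These values are permuted by $\Aut(\C)$, so they are defined over a number field. We apply this first to our original bundle, whose set of ends on $C_v$ we call $Z$.

It remains to show that, given $(C_v,Z)$, each further marked point $p_k$ has finitely many possible positions. There are two cases.

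Suppose that the leaf of $k$ lies in the component of $u$ in $\Gamma_v$. Take a shortest path from this leaf to the bundle. If it ends at $u$, add it to the bundle. Otherwise it ends inside one of the paths, and we use it to replace the initial part of that path. We get a bundle of size at least $n$ from $v$ to $u$, whose ends include $p_k$ and $n-1$ points of $Z$. By what we proved above, $p_k$ has finitely many positions.

Otherwise, the leaf of $k$ is joined to another marked leaf $k'$ in a different component of $\Gamma_v$. The resulting circuit meets the bundle only at $v$. By Definition \ref{CM}, the dipole $(p_k,p_{k'})$ is admissible for $Z$, and we conclude by Proposition \ref{admissible}.
\end{proof}

\begin{cor}\label{reduction}
Assume that $\M_h$ contains finitely many CM curves for every $h\geq h_0$. Then there is a constant $N'$, depending only on $h_0$, such that $\M(\Gamma,w)$ contains finitely many CM curves whenever $\Gamma$ has no separating edges and every factor $\M_{w(v),\val(v)}$ is a point or has dimension at least $N'$.

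In particular, Coleman's conjecture for smooth curves of large genus is equivalent to its analogue for irreducible stable curves of large genus.
\end{cor}
\begin{proof}
We can assume that $h_0\geq 4$. Let $L$ be larger than $N$ and than $a(h)c(h)$ for $2\leq h<h_0$, and put $N'=3h_0+L$. Suppose that the stratum contains a CM curve, and let $v$ be a vertex with $w(v)<h_0$ whose factor is not a point. Then $\val(v)\geq L$, and so $w(v)\leq 1$ by Theorem \ref{valence}(ii).

Hence the components of genus at least $4$ have genus at least $h_0$, and they take finitely many values by hypothesis. Theorem \ref{main} now applies to every factor that is not a point.

Finally, there are finitely many strata of irreducible curves of genus $g$, and each has a single factor, of dimension at least $2g-3$.
\end{proof}

\section{Totally degenerate curves}

\subsection{Explicit bounds}

In this section all the weights are zero. Lemma \ref{clique} can then be replaced by a count of signatures, using the classical descriptions of points and of pairs of points of the sphere by vectors in quadratic spaces (see \cite{Fen}).

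\begin{lemma}\label{explicit}
One can take $a(0)=3$ and $b(0)=7$.
\end{lemma}
\begin{proof}
Let $\beta$ be the symmetric bilinear form associated with the discriminant on the space $\C^3$ of binary quadratic forms. Represent a dipole by a form $x$ vanishing on it, with $\beta(x,x)=1$. For the dipoles $(0,\infty)$ and $(p,q)$ we find
$$\beta(x,x')=\pm\frac{p+q}{p-q},\qquad \operatorname{Re}\beta(x,x')=\pm\frac{|p|^2-|q|^2}{|p-q|^2}.$$
By $\mathrm{SL}_2(\C)$-invariance, pairwise orthogonal dipoles give orthonormal vectors for $\operatorname{Re}\beta$. This real form has signature $(3,3)$, so there are at most three of them.

Suppose now that $n\geq 4$ and that $p_i,q_i\in\C$ satisfy \eqref{bundle}. Put $\sigma_{ij}=|p_i-p_j|^2|q_i-q_j|^2$. By \eqref{bundle}, the number $\alpha_i:=(\sigma_{ij}\sigma_{ik}/\sigma_{jk})^{1/2}$ does not depend on the distinct indices $j,k\neq i$, and $\sigma_{ij}=\alpha_i\alpha_j$ for $i\neq j$. Since $\sigma_{ii}=0$, the matrix $(\sigma_{ij})$ has signature $(1,n-1)$.

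On the other hand, $|z-z'|^2=|z|^2+|z'|^2-2\operatorname{Re}(z\ov{z'})$ is the inner product of two vectors in a space of signature $(1,3)$. So $(\sigma_{ij})$ is a Gram matrix in the tensor square of this space, which has signature $(10,6)$. Hence $n-1\leq 6$.
\end{proof}

\begin{thm}\label{rational}
\noindent
\begin{enumerate}[(i)]
\item There are infinitely many irreducible rational CM curves of genus $2$ and of genus $3$, and there are none of genus $g\geq 4$.
\item Every totally degenerate CM curve satisfies $\val^0(v)\leq 21$ for all $v$. If it has no separating nodes, it has at least $(2g-2)/19$ components.
\end{enumerate}
\end{thm}
\begin{proof}
The bounds follow from Lemma \ref{explicit}, Theorem \ref{valence}, Corollary \ref{empty} and the formula $2g-2=\sum_v(\val(v)-2)$.

For the examples, let $\zeta\neq\pm1$ be a root of unity and glue the pairs $(0,\infty)$, $(\zeta,\zeta^{-1})$ and $(1,-1)$. The three cross-ratios are $\zeta^2$, $-1$ and $-1$, so we get a CM curve of genus $3$. For genus $2$, glue only the first two pairs.
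\end{proof}

\subsection{Three-connected graphs}

\begin{thm}\label{three}
Let $\Gamma$ be a simple $3$-connected graph. If some vertex has valence at least $5$, then $\M(\Gamma,0)$ contains no CM curves. Otherwise it contains exactly $2^m$ of them, where $m$ is the number of vertices of valence $4$. They are the curves whose cross-ratio at each of these vertices is $\exp(\pm\pi i/3)$.
\end{thm}
\begin{proof}
Let $X$ be a CM curve and choose four half-edges at a vertex $v$. They lead to four distinct vertices of the $2$-connected graph $\Gamma\setminus v$. By Menger's theorem, any two of these can be joined to the other two by disjoint paths. So at least two of the three partitions of the half-edges into pairs come from flowers. Lemma \ref{basic}(i) then gives, for the four points,
$$|p_1-p_2||p_3-p_4|=|p_1-p_3||p_2-p_4|=|p_1-p_4||p_2-p_3|.$$

If we send one marked point of $C_v$ to infinity, it follows that the others are pairwise equidistant in the plane. So there are at most three others, and if there are three then the cross-ratio is $\exp(\pm\pi i/3)$.

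Conversely, for such a curve all the cross-ratios on each component are roots of unity. The numbers in Definition \ref{CM}(iii) are products of these cross-ratios.
\end{proof}

Some hypothesis on the factors of small dimension is needed in Corollary \ref{reduction}, as the following example shows.

\begin{example}\label{failure}
Let $g\geq 3$. Take a trivalent graph of genus $g-1$ without separating edges, insert a vertex $v$ in one edge, and attach a loop at $v$. The stratum is $\M_{0,4}$. Two cycles without common edges can meet only at $v$. So a curve is CM if and only if the cross-ratio of the ends of the loop with the other two points of $C_v$ is a root of unity. This stratum contains infinitely many CM curves.
\end{example}

\section{Open questions}

\begin{enumerate}
\item Is the number of nodes of an irreducible CM curve bounded independently of its geometric genus? How does the smallest possible $a(h)$ grow with $h$?

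\item What is the smallest possible $N(0)$? It is at least $6$ and at most $21$ by Theorem \ref{rational}.

\item Which of the strata having a factor of small positive dimension contain infinitely many CM curves? For totally degenerate curves, Theorem \ref{three} leaves open the graphs that are not simple or not $3$-connected.
\end{enumerate}

\end{document}
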